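# Perfectly matched layers on quasicylindrical ends: convergence without analyticity, the exact rate, and cut-off frequencies

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Kalvin [1] studied perfectly matched layers (PMLs) in waveguides that become cylindrical only in the limit $x\to\infty$. The layer occupies $r<x<R$ and ends with a Dirichlet condition. He assumes that the metric extends holomorphically in $x$ to a sector, and that the spectral parameter $\mu$ is neither an eigenvalue nor a cut-off value. His main result [1, Theorem 3], printed there with both sides squared, is
$$\|u-u_R\|_{H^2(M_r)}\le Ce^{-\beta R}\|e^{\beta x}f_\lambda\|,\qquad \beta<\beta_0. \tag{1}$$
Here $u$ is the outgoing solution, $u_R$ is its PML approximation, $f_\lambda$ is the scaled source, and $\beta_0$ is the slowest modal decay rate in the layer. Dirichlet walls are treated in [2]. To my knowledge these are still the best results for long-range ends.

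More is known for exactly cylindrical ends. There separation of variables gives the round-trip rate $e^{-2\beta_0R}$; see [3], and [4] for a variational theory. At a cut-off the rate drops to $1/R$, and one changes the terminating condition [5, 6]. The high-frequency results [7, 8] assume a homogeneous medium in the layer. In non-analytic media a PML is not reflectionless [9].

This paper improves (1) in three ways.

1. **Analyticity is removed** (Theorem 1 and Corollary 2). Decay of finitely many derivatives suffices for a convergent PML. The resulting rate is optimal among all methods that use only a bounded part of the medium.
2. **The exact exponent is found** (Theorem 3). For every waveguide in Kalvin's class, $e^{-\beta R}$ in (1) improves to $e^{-2\beta R}$. For none of them can the exponent $2\beta_0$ be increased.
3. **Cut-off values are allowed** for analytic ends with a nondegenerate tail $x^{-\gamma}$, $0<\gamma<2$ (Theorem 3). The unmodified PML then has error $\exp(-(c+o(1))R^{1-\gamma/2})$, with an explicit sharp $c$.

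No smoothness in the transverse variables is needed. As in [1], the frequency is fixed and trapped modes are excluded.

Several classical ideas are used: modewise phase rotation and the Galerkin view of truncation [4], Combes–Thomas weights, Aubin–Nitsche duality, the Aguilar–Balslev–Combes argument, and invariant cones. Almost analytic extensions go back to Hörmander and Dyn'kin; see [10] for their use in defining resonances.

## 2. Setting and results

### The equation

Let $\mathcal M$ be a manifold with Lipschitz boundary, consisting of a compact piece and an end $[0,\infty)_x\times\Omega_y$ with $\Omega$ compact. Fix a reference metric that is a product on the end. Put $x=0$ on the compact piece and $M_s=\{x\le s\}$. A *slab* is a set $\{s-1\le x\le s\}$ with $s\ge1$.

We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms. The pairing $\langle f,g\rangle=\int fg$ and all forms are bilinear.

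Let $A$ be a real symmetric tensor and $\rho$ a real function, both bounded, measurable and uniformly positive. For $\delta>0$ let $G(\delta)f\in H^1(\mathcal M)$ be the weak solution of the Neumann problem
$$-\operatorname{div}(A\nabla u)-(\mu+i\delta)\rho u=f.$$
The *outgoing solution* is the local limit $Gf=\lim_{\delta\downarrow0}G(\delta)f$. **Throughout, $\mu\in\mathbb R$ is not an eigenvalue** of $-\rho^{-1}\operatorname{div}A\nabla$.

### The layer

Fix $\ell\ge1$ and a smooth $\zeta:\mathbb R\to\mathbb C$ with
$$\zeta(s)=s\ \ (s\le0),\qquad \Re\zeta'>0,\quad \Im\zeta'\ge0,\qquad \zeta'(s)=a\ \ (s\ge\ell),\quad \Im a>0.$$
For some $x_*\ge1$ let $\Sigma$ be the closed sector $0\le\arg(z-x_*)\le\max\arg\zeta'$. Regard $\mathbf c(x)=(A(x,\cdot),\rho(x,\cdot))$ as a function with values in the $L^\infty(\Omega)$ space of complex symmetric tensors and scalars. We assume:

**(H)** $\mathbf c$ extends from $[x_*,\infty)$ to a $C^1$ function on $\Sigma$ with bounded derivative, and $\mathbf c(z)\to\mathbf c_\infty=(I,1)$ as $z\to\infty$.

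The extension need not be holomorphic. For a contour $z(x)$ equal to $x$ on $x\le x_*$, put $\nabla_z=((z')^{-1}\partial_x,\nabla_y)$ and
$$B_z(u,v)=\int_{\mathcal M} z'\,\mathfrak b[\mathbf c(z)],\qquad \mathfrak b[A,\rho]=A\nabla_zu\cdot\nabla_zv-(\mu+i\delta)\rho uv .$$
On $M_{x_*}$ this means the original integrand.

For $r>x_*$ let $z_r(x)=r+\zeta(x-r)$. Write $B_{r,\delta}$ for the corresponding form and operator, and $B_r=B_{r,0}$. Since $\Re\zeta'$ and $\Re(1/\zeta')$ are bounded below, we can increase $x_*$, independently of $\mu$, so that on all these contours
$$\Re\big(z'A(z)\nabla_zu\cdot\nabla_z\bar u\big)\ge c|\nabla u|^2,\qquad \Re(z'\rho(z))\ge c. \tag{2}$$
In particular Caccioppoli's inequality holds.

The *PML problem* asks for $u\in H^1$, vanishing for $x\ge R$, with $B_r(u,v)=\langle f,v\rangle$ for all such $v$. Its solution is denoted $G_{r,R}f$.

Kalvin's problem is the case $\rho=(\det\mathsf g)^{1/2}$, $A=\rho\,\mathsf g^{-1}$, $\zeta(s)=s+\lambda\mathsf s(s)$, $a=1+\lambda$, with source $z_r'\rho(z_r)f_\lambda$. There $\mathbf c$ is holomorphic near $\Sigma$, (H) follows from Cauchy's estimates, and $\arg a<\pi/4$. Incoming solutions are obtained by complex conjugation.

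### Modes

Let $\phi_j$ be a real orthonormal basis of Neumann eigenfunctions on $\Omega$, with eigenvalues $\nu_j$. Write $u=\sum u_j(x)\phi_j$ on the end. Square roots of nonzero real numbers are taken in $(0,\infty)\cup i(0,\infty)$. For $\nu_j\ne\mu$ put
$$k_j=\sqrt{\mu-\nu_j},\qquad \kappa_j=-iak_j,\qquad\text{so that }\Re\kappa_j>0 .$$
We consider two cases. In both,
$$\varepsilon(x)=(1+x)^{-\gamma/2},\qquad \Lambda(x)=\int_0^x\varepsilon .$$

**(N) No cut-off.** Here $\mu\notin\{\nu_j\}$. Put $\gamma=0$, so $\Lambda(x)=x$, and $\beta_0=\min_j\Re\kappa_j$. This is the $\beta_0$ of (1).

**(C) Cut-off.** Here $\mu\in\{\nu_j\}$, $\arg a<\pi/4$, and for some $0<\gamma<2$,
$$\mathbf c(z)=\mathbf c_\infty+z^{-\gamma}\big((A_1,\rho_1)+o(1)\big)\quad\text{in }\Sigma .$$
We assume that the real form $W(\phi,\psi)=\int_\Omega(A_1\nabla_y\phi\cdot\nabla_y\psi-\mu\rho_1\phi\psi)$ is nondegenerate on the $\mu$-eigenspace. Choose the $\phi_j$ to diagonalize it, with eigenvalues $W_j$. For $\nu_j=\mu$ put
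$$k_j=\sqrt{-W_j},\qquad \kappa_j(x)=-ia^{1-\gamma/2}k_j\,\varepsilon(x),$$
and let $\beta_0=\min_{\nu_j=\mu}\Im(a^{1-\gamma/2}k_j)>0$.

For example, a Euclidean guide with cross-sections $(1+x^{-\gamma})\Omega$ has $W_j=-2\mu$, so (C) covers all its positive cut-offs.

For $0\le\delta\le1$ let $V^\delta$ be the space with norm
$$\|u\|_{V^\delta}^2=\|u\|^2_{H^1(M_1)}+\sum_j\int_0^\infty\big(|u_j'|^2+|\kappa_j|^2|u_j|^2\big)dx+\delta\|u\|^2 .$$
Put $V=V^0$. Let $V_R^\delta$ be the subspace of functions vanishing for $x\ge R$, with $V^\delta_\infty=V^\delta$. In case (N) these norms are uniformly equivalent to $\|\cdot\|_1$. In case (C), $V^\delta=H^1$ for $\delta>0$. Compactly supported functions are dense in $V$ because $\gamma<2$.

We shall see that $B_r$ is bounded on $V$. Its inverse, when it exists, is denoted $G_r$.

### Results

**Theorem 1 (no analyticity).** Assume (H) and (N), and let $0<\beta<\beta_0$. Put
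$$d(t)=\sup_{s\ge0}e^{-2\beta s}\|\bar\partial\mathbf c(t+\zeta(s))\|_\infty,\qquad \omega(r)=\int_r^\infty d(t)\,dt,$$
and suppose $\omega$ is finite. Then $G=\lim_{\delta\downarrow 0} G(\delta)$ exists in operator norm on $L^2(M_s)$ for each $s$. There are $r_0,L_0,C$ such that for $r\ge r_0$ and $L\ge L_0$ the PML problem with $R=r+L$ is uniquely solvable, and
$$\|1_Q(G-G_{r,r+L})1_{Q'}\|_{L^2\to L^2}\le C\big(\omega(r)+e^{-2\beta L}\big)$$
for all slabs $Q,Q'\subset M_r$.

For holomorphic $\mathbf c$ we have $\omega=0$. The next result has hypotheses on the real axis only.

**Corollary 2.** Assume (N), and that $\mathbf c(x)\to\mathbf c_\infty$, at any rate, as $x\to+\infty$.

(a) Suppose that for large $x$, $\mathbf c\in C^m$ and $\|\mathbf c^{(k)}(x)\|_\infty\le Cx^{-\tau k}$ for $1\le k\le m$, where $\tau m>1$. Then an explicit extension satisfies (H) with $\omega(r)\le Cr^{1-\tau m}$. Thus a layer of length $O(\log r)$ gives error $O(r^{1-\tau m})$.

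(b) Suppose that for large $x$, $\|\mathbf c^{(k)}(x)\|_\infty\le M^k(k!)^px^{-\tau k}$ for all $k\ge1$, where $p\ge1$ and $0<\tau\le1$. Then an explicit extension satisfies (H) with $\omega(r)\le C\exp(-cr^{\tau/p})$.

(c) The rate in (a) is optimal. Let $\mathcal M=[0,\infty)\times\Omega$ and $\mu>0$. There is $f\in L^2(M_1)$ with the following property. For any rule producing an approximation $U_R$ from the coefficients on $M_R$, some medium as in (a) satisfies
$$\limsup_{R\to\infty}R^{\tau m-1}\|U_R-Gf\|_{L^2(M_1)}>0 .$$

**Theorem 3 (exact rate).** Assume (H), with $\mathbf c$ holomorphic near $\Sigma$, and either (N) or (C). Fix any $r>x_*$.

(a) $B_r:V\to V'$ is invertible. For $f\in L^2(M_r)$ the outgoing solution exists and equals $G_rf$ on $M_r$. For large $R$ the operators $G_{r,R}:V_R'\to V_R$ exist and are uniformly bounded.

(b) For $0<\beta<\beta_0$, fixed $s$, and large $R$,
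$$\|G_rf-G_{r,R}f\|_{H^1(M_s)}\le Ce^{-2\beta\Lambda(R)}\|\varepsilon^{-1}e^{\beta\Lambda}f\| .$$

(c) There is $f\in L^2(M_r)$ such that
$$\lim_{R\to\infty}\Lambda(R)^{-1}\log\|Gf-G_{r,R}f\|_{L^2(M_r)}=-2\beta_0 .$$

In Kalvin's smooth setting the error solves the homogeneous Neumann problem on $M_{r+1}$, so elliptic regularity upgrades (b) to $H^2(M_r)$. For his analytic sources the infinite-layer solution agrees with the outgoing one on $M_r$ [1, Theorem 1]. Hence (1) holds with $e^{-2\beta R}$ and the same norms on both sides.

## 3. Two tools

### Coercivity in the layer

If $u$ or $v$ is supported in $x\ge b\ge r+\ell$, then as $b\to\infty$,
$$B_r(u,v)=a^{-1}\sum_j\int(u_j'v_j'+\kappa_j^2u_jv_j)\,dx+o(1)\|u\|_V\|v\|_V. \tag{3}$$
In case (N) this is immediate from (H).

In case (C), let $P$ project onto the cut-off modes. Split $(\partial_xu,\nabla_yu,u)$ into $(0,\nabla_yPu,Pu)$ and a remainder. The remainder, and $\varepsilon$ times the first part, have $L^2$ norms at most $C\|u\|_V$. Since $\mathbf c-\mathbf c_\infty=O(\varepsilon^2)$, all perturbation terms containing a remainder are $O(\varepsilon(b))\|u\|_V\|v\|_V$. The one other perturbation term is $\int a(ax)^{-\gamma}(W+o(1))(Pu,Pv)\,dx$, which supplies the cut-off terms of (3). This computation also shows that $B_r$ is bounded on $V$.

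Replacing $(u,v)$ by $(e^{-\varphi}u,e^\varphi v)$, where $|\varphi'(x)|\le C\varepsilon(x)$, only replaces $u',v'$ by $u'-\varphi'u$ and $v'+\varphi'v$. So the error term in (3) keeps the same bound.

Define an antilinear isometry on the end by
$$(Tu)_j=\frac{a\bar\kappa_j}{|a\kappa_j|}\,\bar u_j .$$
These phases do not depend on $x$ and take at most four values.

**Lemma 4.** Let $0<\beta<\beta_0$. There are $b\ge r+\ell$ and $c>0$ such that
$$\Re B_{r,\delta}(e^{-\varphi}u,e^{\varphi}Tu)\ge c\|u\|_{V^\delta}^2$$
for $0\le\delta\le1$, all $u\in V^\delta$ supported in $x\ge b$, and all bounded real Lipschitz $\varphi(x)$ with $|\varphi'|\le\beta\varepsilon$. In case (N), for large $r$ one can take $b=r+\ell$ and $c$ independent of $r$.

*Proof.* Write $\kappa_j=p+iq$. The $j$th term of (3) contributes $|a\kappa_j|^{-1}$ times
$$p|u_j'|^2+2q\varphi'\,\Im(u_j'\bar u_j)+p(|\kappa_j|^2-\varphi'^2)|u_j|^2$$
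to the real part of the integrand. This Hermitian form has determinant $|\kappa_j|^2(p^2-\varphi'^2)$. For large $x$ we have $|\varphi'|\le(\beta/\beta_0)p$ and $p\ge c|\kappa_j|$, uniformly in $j$. So the contribution is at least $c(|u_j'|^2+|\kappa_ju_j|^2)$.

With $\rho$ replaced by $1$, the $\delta$-term contributes $\delta|u_j|^2$ times a number of modulus $|a|$ and argument $\arg(-ia^2\bar\kappa_j)$. Put $\vartheta=\arg a$. That argument is $\vartheta$ or $\vartheta-\frac\pi2$, or, for cut-off modes, $(1+\frac\gamma2)\vartheta$ or $(1+\frac\gamma2)\vartheta-\frac\pi2$. All of these lie in $(-\frac\pi2,\frac\pi2)$.

The remaining terms are $o(1)\|u\|^2_{V^\delta}$. In case (N) they are small on all of $x\ge r+\ell$ once $r$ is large. ∎

**Lemma 5.** Take $\beta,b$ as in Lemma 4. Let $J=\{b-1\le x\le b+2\}$, and let $\chi$ be a cutoff equal to $0$ for $x\le b$ and $1$ for $x\ge b+1$. Let $b+3\le R\le\infty$ and $u\in V^\delta_R$.

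(a) If $B_{r,\delta}u=f$ on $b-1<x<R$, and $\varphi=\beta(\Lambda(x)-\Lambda(b))$, then
$$\|\chi e^\varphi u\|_{V^\delta}\le C\big(\|1_Ju\|+\|\varepsilon^{-1}e^\varphi f\|_{L^2(x>b-1)}\big).$$

(b) We have $\|u\|_{V^\delta}\le C(\|B_{r,\delta}u\|_{(V_R^\delta)'}+\|u\|_{L^2(M_{b+2})})$, and $B_{r,\delta}:V_R^\delta\to(V_R^\delta)'$ is Fredholm of index zero.

The constants are independent of $R$ and $\delta$. In case (N) they are also independent of large $r$.

*Proof.* The difference $B_{r,\delta}(\chi u,v)-B_{r,\delta}(u,\chi v)$ is bounded by a constant times the product of the $H^1$ norms of $u$ and $v$ on $b<x<b+1$.

For (a), put $\varphi_n=\min(\varphi,n)$ and apply Lemma 4 to $\chi e^{\varphi_n}u$. The test function is admissible because $T$ preserves vanishing for $x\ge R$. Estimate the local $H^1$ norm of $u$ by Caccioppoli's inequality and let $n\to\infty$.

For (b), do the same with $\varphi=0$, and use Caccioppoli's inequality on $M_{b+1}$. By Rellich's theorem the estimate gives closed range and finite-dimensional kernel. The form is symmetric, so the annihilator of the range is the kernel. ∎

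### Moving the contour

Let $z_t$, $t$ real, be a smooth family of contours with $z_0=z$. Assume that $z_t'$, $1/z_t'$, $\partial_tz_t$ and $\partial_tz_t'$ are bounded, and that $z$ is affine for large $x$. Put $\xi=\partial_tz_t|_{t=0}$. By (H), $B_{z_t}-B_z=O(t)$ as a form on $H^1$. By dominated convergence,
$$\mathcal D(\xi):=\frac d{dt}\Big|_{0}B_{z_t}(u,v)=\int\Big(\xi'h+z'\xi\,\mathfrak b[\partial\mathbf c]+z'\bar\xi\,\mathfrak b[\bar\partial\mathbf c]\Big). \tag{4}$$
Here $h\in L^1$ is the derivative of the integrand with respect to $z'$, on which the integrand depends holomorphically. It does not depend on $\xi$.

**Lemma 6.** Suppose $u,v\in H^1$ solve the homogeneous equation for $B_z$ over an open interval $I\subset(x_*,\infty)$. If $\xi$ is supported in $I$ and constant for large $x$, then
$$\mathcal D(\xi)=\int(z'\bar\xi-\xi\,\overline{z'})\,\mathfrak b[\bar\partial\mathbf c].$$

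*Proof.* Let $\psi$ be real, smooth, supported in $I$, and constant for large $x$. Put $\Psi_t(x)=x+t\psi(x)$, $u_t=u\circ\Psi_t$, $v_t=v\circ\Psi_t$, and $B^t=B_{z\circ\Psi_t}$.

The function $u_t$ solves the homogeneous equation for $B^t$ over $I$, and $u_t-u$ and $v_t-v$ are supported over $I$. These facts and a change of variables give
$$B^t(u_t,v)=B^t(u_t,v_t)=B^0(u,v)=B^0(u_t,v).$$
Divide $(B^t-B^0)(u_t,v)=0$ by $t$, and use $u_t\to u$ in $H^1$. This gives $\mathcal D(\psi z')=0$, that is,
$$\int\Big((\psi z')'h+\psi z'^2\,\mathfrak b[\partial\mathbf c]+\psi|z'|^2\,\mathfrak b[\bar\partial\mathbf c]\Big)=0 .$$
This identity is complex linear in $\psi$, so it holds for $\psi=\xi/z'$. Subtract it from (4). ∎

## 4. Proof of Theorem 1

The plan is to move the start of the layer to infinity and integrate Lemma 6. This needs bounds that are uniform in $r$, which we obtain from the energy flux.

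Fix $0<\sigma<\min_{\nu_j>\mu}|k_j|$. Put
$$w(s)=e^{\sigma s}\ \ (s\le0),\qquad w(s)=e^{\beta s}\ \ (s\ge0),\qquad w_r(x)=w(x-r).$$
Let $\eta_r$ equal $1$ for $x\le r-1$, equal $0$ for $x\ge r$, and be linear in between. Let $J_r$ be the set $J$ of Lemma 5 with $b=r+\ell$. For $K=M_X$, with $X$ to be chosen, introduce the damped form
$$B^\sharp_{r,\delta}(u,v)=B_{r,\delta}(u,v)-i\langle1_Ku,v\rangle .$$

**Lemma 7.** There are $X$ and $\delta_0>0$ such that the following holds uniformly for large $r$ and $0\le\delta\le\delta_0$. If $f\in L^2$ has compact support, $u\in H^1$, and $B^\sharp_{r,\delta}u=f$, then
$$c\|w_ru\|_1^2\le\Phi+C\big(e^{-2\sigma r}\|1_Ku\|^2+\|w_rf\|^2\big),\qquad \Phi=\Im\int\eta_ru\bar f-\|1_Ku\|^2. \tag{5}$$

*Proof.* **A model estimate.** Let $B^\circ$ be the form on $\mathbb R\times\Omega$ with contour $\zeta$, coefficients $\mathbf c_\infty$, and $\delta=0$. For $wv\in H^1$ put $[v]=\sup_{\|\psi\|_1\le1}|B^\circ(v,w\psi)|$. We claim that there are constants $\alpha_j$ with
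$$v=\sum_{\nu_j<\mu}\alpha_je^{ik_j\zeta}\phi_j+\tilde v,\qquad \|w\tilde v\|_1\le C[v]. \tag{6}$$

On modes with $\nu_j$ large, $\Re B^\circ(w^{-1}\psi,w\bar\psi)\ge c\|\psi\|_1^2$, because $w'/w$ is bounded. This proves (6) for those modes.

Each of the finitely many other components satisfies
$$-(v_j'/\zeta')'-k_j^2\zeta'v_j=g_0-g_1',\qquad \|wg_0\|+\|wg_1\|\le C[v].$$
Put $v_\pm=v_j'/\zeta'-g_1\pm ik_jv_j$. Then $wv_\pm\in L^2$ and
$$(wv_\pm)'=(w'/w\pm ik_j\zeta')\,wv_\pm+w(-g_0\pm ik_j\zeta'g_1).$$
The real part of the coefficient is $\sigma\mp\Im k_j$ for $s<0$ and $\beta\mp\Re\kappa_j$ for $s>\ell$. There are three cases.

- For $v_-$, both numbers are positive. Integrate from $+\infty$.
- For $v_+$ with $\nu_j>\mu$, both are negative. Integrate from $-\infty$.
- For $v_+$ with $\nu_j<\mu$, the first is positive and the second negative. Subtract $v_+(0)e^{ik_j\zeta}$ and integrate outward from $0$.

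In each case the integral kernel is $O(e^{-c|s-s'|})$. Young's inequality gives (6), with $\alpha_j=v_+(0)/(2ik_j)$.

**Application to $u$.** Lemma 5(a) gives $w_ru\in H^1$. Let $v=\chi u$, where $\chi=0$ for $x\le X-2$ and $\chi=1$ for $x\ge X-1$. View $v$ as a function of $s=x-r$. Put
$$Y=\|wv\|_1,\qquad D=e^{-\sigma r}\|1_Ku\|+\|w_rf\|,\qquad \epsilon_0=\delta_0+\sup_{\Re z\ge X-2}\|\mathbf c(z)-\mathbf c_\infty\|_\infty .$$
In the rest of this proof, only constants written $C_X$ depend on $X$. Caccioppoli's inequality on $M_{X-1}$ and the equation give
$$\|w_r(u-v)\|_1\le C_XD,\qquad [v]\le C\epsilon_0Y+C_XD .$$
Also $[v]\le CY$.

Consider the flux
$$F=\Im\int_{r-1<x<r}(A\nabla u\cdot\nabla x)\,\bar u .$$
For $A=I$, the finite sum in (6) has flux $\sum k_j|\alpha_j|^2$. Hence (6) implies
$$\sum k_j|\alpha_j|^2\le F+C\epsilon_0Y^2+CY[v],\qquad Y^2\le C\sum k_j|\alpha_j|^2+C[v]^2 .$$
Choose $X$ large and $\delta_0$ small, so that the $\epsilon_0$ terms can be absorbed. Then $cY^2\le F+C_XD^2$.

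Finally, test the equation with $\eta_r\bar u$. On its support the coefficients are real. Taking imaginary parts gives
$$F=\Phi-\delta\int\eta_r\rho|u|^2\le\Phi .\qquad∎$$

For $r\ge r_0$, with $r_0$ large, (5) implies
$$\|w_ru\|_1^2+\|1_Ku\|^2\le C\Big(\int_{M_r}|uf|+\|w_rf\|^2\Big). \tag{7}$$
Thus $B^\sharp_{r,\delta}$ is injective. It is a compact perturbation of $B_{r,\delta}$, so Lemma 5(b) shows that it is invertible. Call the inverse $G_r^\sharp$. By (7),
$$\|w_rG^\sharp_rf\|_1+\|1_KG_r^\sharp f\|\le C\|f\| \tag{8}$$
for $f$ supported in $K\cup J_r$.

**Step 1: the damped problems converge as $r\to\infty$.** Let $f,g$ be supported in $M_s$, and let $t>\max(s,r_0)$. Differentiate the inverse and apply Lemma 6 with $\xi=\partial_tz_t=1-z_t'$, which vanishes for $x\le t$. We obtain
$$\Big|\frac d{dt}\langle G_t^\sharp f,g\rangle\Big|\le Cd(t)\,\|w_tG_t^\sharp f\|_1\|w_tG_t^\sharp g\|_1. \tag{9}$$

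Let $Q=\{s-1\le x\le s\}$ and $t_0=\max(s,r_0)$. For $t\ge t_0$ put
$$n(t)=\|1_QG_t^\sharp1_Q\|,\qquad n_1(t)=\|w_tG_t^\sharp1_Q\|_{L^2\to H^1}.$$
By (7), $n_1^2\le C(1+n)$. Since $w_{t_0}\ge e^{-\sigma r_0}$ on $Q$, we have $n(t_0)\le Cn_1(t_0)$, and therefore $n(t_0)\le C$. By (9),
$$n(t)\le C+C\int_{t_0}^td(t')\,(1+n(t'))\,dt' .$$
Gronwall's inequality bounds $n$ uniformly in $t$, $Q$ and $\delta$. By (7), estimate (8) therefore also holds for $f$ supported in any slab in $M_r$.

Integrating (9) now shows that $G_r^\sharp$ has a local norm limit $G^\sharp_\infty$, with
$$\|1_Q(G_\infty^\sharp-G_r^\sharp)1_{Q'}\|\le C\omega(r)\qquad(Q,Q'\subset M_r). \tag{10}$$
The convergence is uniform in $\delta$. Hence $G^\sharp_\infty$ is locally norm continuous in $\delta\in[0,\delta_0]$.

**Step 2: identification of the limit for $\delta>0$.** Let $f,g$ have compact support. Let $u\in H^1$ solve the undeformed damped problem with source $f$; it exists by the Lax–Milgram lemma. Put $v=G_t^\sharp g$. For large $t$,
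$$\langle u-G_t^\sharp f,g\rangle=B^\sharp_{t,\delta}(\eta_tu,v)-B^\sharp_{t,\delta}(u,\eta_tv).$$
The right side is bounded by $C\|u\|_{H^1(t-1<x<t)}\|w_tv\|_1$, which tends to zero. So $G^\sharp_\infty f=u$.

Put $Z_r=1_KG_r^\sharp1_K$ for $r\le\infty$. These operators on $L^2(K)$ are compact, and symmetric for $\langle\cdot,\cdot\rangle$. For $\delta>0$, testing the undeformed equation with $\bar u$ gives $\|1_Ku\|^2\le\Im\int u\bar f$. Thus $\|Z_\infty\|\le1$, and by continuity this also holds at $\delta=0$.

**Step 3: $I+iZ_\infty$ is invertible at $\delta=0$.** Otherwise $Z_\infty f=if$ for some nonzero $f\in L^2(K)$. Since $Z_\infty$ is a contraction, $Z_\infty^*f=-if$. By symmetry, $Z_\infty\bar f=i\bar f$. So we may take $f$ real.

Put $u_r=G_r^\sharp f$, $e_r=Z_rf-if$, and $Y(r)=\|w_ru_r\|_1$. By (8), $Y$ is bounded. Substituting $1_Ku_r=if+e_r$ into $\Phi$, and then using (9), gives
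$$\Phi=-\Im\langle e_r,f\rangle-\|e_r\|^2\le|\langle e_r,f\rangle|\le C\int_r^\infty d(t)Y(t)^2\,dt .$$
By (5),
$$\sup_{t\ge r}Y(t)^2\le C\omega(r)\sup_{t\ge r}Y(t)^2+Ce^{-2\sigma r}.$$
Hence $Y(r)\le Ce^{-\sigma r}$ for large $r$.

Since $w_r\ge e^{-\sigma r}$ everywhere, the $u_r$ are bounded in $H^1(\mathcal M)$. They satisfy $B_ru_r=f+iZ_rf\to0$. A weak limit is an $H^1$ solution of the undeformed homogeneous equation, and it equals $if\neq0$ on $K$. This contradicts the assumption that $\mu$ is not an eigenvalue.

**Step 4: removing the damping.** After increasing $r_0$ and decreasing $\delta_0$, the inverses $(I+iZ_r)^{-1}$ are uniformly bounded. Then $B_{r,\delta}$ has the inverse
$$G_r^\sharp-iG_r^\sharp1_K(I+iZ_r)^{-1}1_KG_r^\sharp .$$
For $r=\infty$ and $\delta>0$ the same formula gives $G(\delta)$, by Step 2. Continuity in $\delta$ proves that $G$ exists. At $\delta=0$, estimates (8) and (10) and symmetry give
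$$\|1_Q(G-G_r)1_{Q'}\|\le C\omega(r),\qquad \|1_{J_r}G_r1_{Q\cup J_r}\|\le C. \tag{11}$$

**Step 5: truncation.** Let $\tilde u$ solve the PML problem with $R=r+L$ and $f\in L^2(Q')$. Let $g\in L^2(Q\cup J_r)$ and $v=G_rg$. Since $\eta_Rv$ is an admissible test function,
$$\langle\tilde u-G_rf,g\rangle=B_r(\tilde u,(1-\eta_R)v).$$
The right side involves only $R-1<x<R$. Applying Lemma 5(a) to both $\tilde u$ and $v$, and then (11), we get
$$\|1_{Q\cup J_r}(\tilde u-G_rf)\|\le Ce^{-2\beta L}\|1_{J_r}\tilde u\|. \tag{12}$$
For $L\ge L_0$, (11) and (12) imply $\|1_{J_r}\tilde u\|\le C\|f\|$.

If $f=0$, Lemma 5(a) then shows that $\tilde u$ vanishes near $x=R$. So $B_r\tilde u=0$ on all of $\mathcal M$, and $\tilde u=0$. Solvability follows from Lemma 5(b). Estimates (11) and (12) complete the proof. ∎

## 5. Proof of Corollary 2

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Write $z=x+it$ and take $x_*$ large. At $z=r+\zeta(s)$ with $s\ge0$, we have $x\ge r$ and $0\le t\le Cs$. We use the identity
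$$\bar\partial\sum_{k=0}^{n}\mathbf c^{(k)}(x)\frac{(it)^k}{k!}=\frac12\,\mathbf c^{(n+1)}(x)\frac{(it)^n}{n!}. \tag{13}$$

**(a)** Put
$$\mathbf c(x+it)=\mathbf c(x)+\chi(tx^{-\tau/2})\sum_{k=1}^{m-1}\mathbf c^{(k)}(x)\frac{(it)^k}{k!}.$$
The added term is $O(x^{-\tau/2})$ and has bounded derivative, so (H) holds. For $t\le x^{\tau/2}$, (13) gives $\|\bar\partial\mathbf c\|_\infty\le Cx^{-\tau m}t^{m-1}$. Otherwise $s\ge cr^{\tau/2}$. Hence $d(r)\le Cr^{-\tau m}$.

**(b)** Choose $\eta>0$ with $M(3\eta)^p\le1/4$, and let $n=n(x)=\eta x^{\tau/p}\ge1$. Put
$$\mathbf c(x+it)=\mathbf c(x)+\chi(t/n)\sum_{k\ge1}\chi(k/n)\,\mathbf c^{(k)}(x)\frac{(it)^k}{k!}.$$
For $1\le k\le3n$ we have $\|\mathbf c^{(k)}\|_\infty(3n)^k/k!\le4^{-k}$. So the $k$th added term and its gradient are $O(2^{-k})$, uniformly in $z$.

The Landau–Kolmogorov interpolation inequality for $\mathbf c-\mathbf c_\infty$ on $[x,x+x^\tau]$ gives $x^{\tau k}\mathbf c^{(k)}(x)\to0$ for each $k$. So each term tends to zero, and (H) follows by dominated convergence.

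For $t\le n$, (13) applied to the terms with $k\le n$ shows that $\bar\partial\mathbf c=O(2^{-n})$. Otherwise $s\ge cn$. Hence $d(r)\le C\exp(-cr^{\tau/p})$.

**(c)** We use perturbations of Wigner–von Neumann type. Take $\mu=k^2$, $A=I$, $\rho=1+q(x)$, and $f=1_{[0,1]}(x)\cos kx$. Let $q$ be supported in $x\ge1$, with $\|q\|_{L^1}\le\eta$ small.

The free outgoing kernel of mode $j$ is $ik_j^{-1}\cos(k_jx_<)e^{ik_jx_>}$, where $x_<$ and $x_>$ are the smaller and larger of the two arguments. It is bounded by $|k_j|^{-1}$. So the Born series converges in $L^\infty$ for every mode, also uniformly for small $\delta$. Thus $\mu$ is not an eigenvalue, and the series gives the outgoing solution $u_q$.

We have $u_0=\alpha e^{ikx}$ for $x\ge1$, with $\alpha\ne0$. For two such perturbations, the series gives on $[0,1]$
$$u_q-u_{\tilde q}=ik\alpha\cos(kx)\int(q-\tilde q)e^{2ikx'}dx'+O(\eta\|q-\tilde q\|_{L^1}). \tag{14}$$

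Fix a nonzero $0\le\psi\in C_c^\infty(1,2)$. Put $R_n=R_1^{\,n}$ and
$$q=\sum_{n\ge1}\theta_nR_n^{-\tau m}\psi(x/R_n)\cos2kx,\qquad\theta_n\in\{0,1\}.$$
For large $R_1$ these media satisfy (a), and $\eta$ is as small as we wish. By (14), changing $\theta_n$ changes $u_q$ in $L^2(M_1)$ by an amount between $cR_n^{1-\tau m}$ and $CR_n^{1-\tau m}$.

But $U_{R_n}$ depends only on $\theta_1,\dots,\theta_{n-1}$. Choose $\theta_n$ inductively so that the solution for the $n$th partial sum is at distance at least $\frac c2R_n^{1-\tau m}$ from $U_{R_n}$. If $R_1$ is large, the later terms move that solution by at most $\frac c4R_n^{1-\tau m}$. ∎

## 6. Proof of Theorem 3

Now $\bar\partial\mathbf c=0$ and $r$ is fixed. We first prove unique continuation along the contour.

**Lemma 8.** A solution of $B_ru=0$ over an open interval in $(x_*,\infty)$ that vanishes over a nonempty open subinterval vanishes over the whole interval.

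*Proof.* Write $z=z_r$. By the identity theorem, it suffices to show that near each $x_0$ we have $u(x)=U(z(x))$, with $U$ holomorphic and $L^2(\Omega)$-valued.

By (2) and Poincaré's inequality, there is a short interval $I\ni x_0$ over which $B_{z+\xi}$ is coercive on functions vanishing at the ends of $I$. This holds for all $\xi\in C_c^\infty(I)$ in a small $C^1$ ball. Let $u_\xi$ solve the homogeneous equation for $B_{z+\xi}$ with the same end values as $u$.

For $\phi\in L^2(\Omega)$, the derivative of $\int_\Omega u_\xi(x_0)\phi$ in a direction $\xi_1$ is $-\mathcal D(\xi_1)$. Here $\mathcal D$ is evaluated on $u_\xi$ and on the solution with zero end values and source $\phi$ concentrated on $x=x_0$. By Lemma 6 this derivative vanishes if $\xi_1=0$ near $x_0$. By (4) and dominated convergence, it vanishes whenever $\xi_1(x_0)=0$.

Hence $u_\xi(x_0)=U(z(x_0)+\xi(x_0))$ for some function $U$. Fix a real $\psi\in C_c^\infty(I)$ with $\psi(x_0)=1$. Taking $\xi$ to be complex multiples of $\psi$ shows that $U$ is holomorphic. Taking $z+\xi=z\circ(\mathrm{id}+t\psi)$ gives $u_\xi=u\circ(\mathrm{id}+t\psi)$, so $u(x_0+t)=U(z(x_0+t))$. ∎

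### Part (a)

**Positive absorption.** Replace $\mu+i\delta$ by any $\mu'$ with $\Im\mu'>0$. The numbers $a^{-2}$, $1$ and $-\mu'$ have arguments in $(-\pi,0]$, so they lie in an open half-plane. Thus a constant multiple of the form is $H^1$-coercive far out in the layer. As in Lemma 5(b), the operator is Fredholm on $H^1$.

For $\Re\mu'\ll0$ and $0<\Im\mu'<1$, the forms on all contours $z_t$, $t\ge r$, are uniformly coercive by (2). Let $f\in L^2(M_r)$. By Lemma 6, the restriction of the solution to $M_r$ does not depend on $t$. As $t\to\infty$, the solution converges weakly to the undeformed one.

The analytic Fredholm theorem now gives the following. For all $\delta>0$ outside a discrete subset of $(0,\infty)$, the solution $u_\delta=B_{r,\delta}^{-1}f\in H^1$ exists and
$$u_\delta=G(\delta)f\quad\text{on }M_r. \tag{15}$$

**Injectivity.** Suppose $B_ru^0=0$ with $0\ne u^0\in V$. By Lemma 5(a), $u^0\in H^1$ and $\varepsilon^{-1}u^0\in L^2$. By Lemma 8, $f=1_{M_r}\overline{u^0}$ is nonzero. For this $f$,
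$$\|f\|^2=B_{r,\delta}(u_\delta,u^0)=-i\delta\int z_r'\rho(z_r)\,u_\delta u^0 .$$
Therefore $\|u_\delta\|_V\ge c/\delta$.

By Lemma 5(b) and Rellich's theorem, $u_\delta/\|u_\delta\|_V$ converges weakly, along a sequence $\delta\to0$, to a nonzero element of $\ker B_r$. Since $\mu$ is not an eigenvalue, the spectral theorem gives $\delta G(\delta)f\to0$. By (15) the limit vanishes on $M_r$, contradicting Lemma 8. So $B_r$ is injective, and hence invertible.

**Limiting absorption.** For any $f\in L^2(M_r)$, the $u_\delta$ stay bounded in $V$ as $\delta\to0$. Otherwise the same normalization would produce a nonzero element of $\ker B_r$. So $u_\delta\to G_rf$ weakly in $V$, and strongly in $L^2(M_r)$. By (15) and the continuity of $G(\delta)$ for $\delta>0$, we get $G(\delta)f\to G_rf$ on $M_r$. The same holds for every larger $r$, so $Gf$ exists.

**Stability.** Suppose $R_n\to\infty$, $u_n\in V_{R_n}$, $\|u_n\|_V=1$, and $\|B_ru_n\|_{V_{R_n}'}\to0$. Every weak limit lies in $\ker B_r=\{0\}$, so $u_n\to0$ in $L^2(M_{b+2})$. This contradicts Lemma 5(b). Since the index is zero, the $G_{r,R}$ exist and are uniformly bounded for large $R$.

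### Part (b)

Write $u_f=G_rf$ and $e_f=u_f-G_{r,R}f$. Then $B_r(e_f,v)=0$ for all $v\in V_R$. Stability gives $\|e_f\|_V\le C\inf_{v\in V_R}\|u_f-v\|_V$.

Cut $u_f$ off over the interval where $\Lambda(R)-1\le\Lambda(x)\le\Lambda(R)$, using a cutoff with derivative $O(\varepsilon)$. Lemma 5(a) then yields
$$\|e_f\|_V\le Ce^{-\beta\Lambda(R)}\|\varepsilon^{-1}e^{\beta\Lambda}f\| .$$
By symmetry and Galerkin orthogonality,
$$\langle e_f,g\rangle=B_r(e_f,u_g)=B_r(e_f,e_g). \tag{16}$$
Taking $g\in L^2(M_{s+1})$ proves (b) in $L^2(M_{s+1})$. Caccioppoli's inequality gives it in $H^1(M_s)$.

### Part (c)

**Step 1: an asymptotic formula for the error.** For $\mathsf y=\sum\mathsf y_j\phi_j$ put $|\mathsf y|_s^2=\sum|\kappa_j(s)||\mathsf y_j|^2$. Since $\gamma<2$, we have $\kappa_j'=o(|\kappa_j|^2)$ as $x\to\infty$, uniformly in $j$. Integrating $(|\kappa_j||u_j|^2)'$ therefore gives $|u(s)|_s\le C\|u\|_V$, uniformly in $s$.

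Let $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[\frac34,\infty)$. For large $s$ define an extension of $\mathsf y$ by
$$(E_s\mathsf y)_j(x)=\chi(x/s)\,\mathsf y_j\exp\Big(-\operatorname{sgn}(x-s)\int_s^x\kappa_j\Big).$$
Then $\|E_s\mathsf y\|_V\le C|\mathsf y|_s$. The contribution of $s/2\le x\le3s/4$ to this norm is $o(1)|\mathsf y|_s$, with or without the cutoff. Integrating by parts in (3) and using $\kappa_j'=o(|\kappa_j|^2)$, we obtain as $s\to\infty$
$$B_r(E_s\mathsf y,v)=2a^{-1}\sum_j\kappa_j(s)\,\mathsf y_jv_j(s)+o(1)|\mathsf y|_s\|v\|_V. \tag{17}$$

Suppose $u\in V$ solves the homogeneous equation on $x>s$. Apply Lemma 4, with $\varphi=0$, to $1_{x>s}(u-E_su(s))$, which has zero trace at $s$. By (17),
$$\|1_{x>s}(u-E_su(s))\|_V=o(1)|u(s)|_s. \tag{18}$$

Let $f\in L^2(M_r)$. Then (18) applies to $e_f$ at $s=R$, and $e_f(R)=u_f(R)$. The function $1_{x<R}(e_f-E_Ru_f(R))$ lies in $V_R$, and by (17) and stability it obeys the same bound. So (16) and (17) give, for $f,g\in L^2(M_r)$,
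$$\langle e_f,g\rangle=2a^{-1}\sum_j\kappa_j(R)\,u_{f,j}(R)\,u_{g,j}(R)+o(1)|u_f(R)|_R|u_g(R)|_R. \tag{19}$$

**Step 2: the slowest modes persist.** Let $\Pi$ project onto the finitely many modes with $\Re\kappa_j\equiv\beta_0\varepsilon$. There is $\beta_1>\beta_0$ such that all other modes satisfy $\Re\kappa_j\ge\beta_1\varepsilon$ for large $x$.

Let $\Lambda(s')-\Lambda(s)=\theta\in[1,2]$. Then $|\cdot|_{s'}=(1+o(1))|\cdot|_s$. For $u=u_f$, (18) and the trace bound give
$$|\Pi u(s')|_{s'}\ge e^{-\beta_0\theta}|\Pi u(s)|_s-o(1)|u(s)|_s,$$
$$|(1-\Pi)u(s')|_{s'}\le e^{-\beta_1\theta}|(1-\Pi)u(s)|_s+o(1)|u(s)|_s .$$
Hence there is $s_0\ge b$ such that, for $s\ge s_0$, the condition
$$|(1-\Pi)u(s)|_s\le\tfrac12|\Pi u(s)|_s \tag{20}$$
passes from $s$ to $s'$.

For large $R$, divide $[s_0,R]$ into such steps. If (20) holds at $s_0$, then it holds at $R$, and
$$|\Pi u(R)|_R\ge e^{-(\beta_0+o(1))\Lambda(R)}|\Pi u(s_0)|_{s_0}. \tag{21}$$

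**Step 3: these modes can be excited.** We claim that the traces $u_f(s_0)$, $f\in L^2(M_r)$, are dense for the norm $|\cdot|_{s_0}$. Suppose a continuous functional $l$ annihilates them. Solve $B_r(v,\psi)=l(\psi(s_0))$ for all $\psi\in V$.

Taking $\psi=u_f$ shows that $v=0$ on $M_r$. By Lemma 8, $v=0$ on $M_{s_0}$. Then $B_r(v,Tv)=0$, so $v=0$ by Lemma 4. The extension $E_{s_0}$ shows that the trace map is onto, so $l=0$.

For each $\phi_j$ in the range of $\Pi$, choose $f_j$ with $u_{f_j}(s_0)$ sufficiently close to $\phi_j$. Let $\mathcal F$ be their span. Every $f\in\mathcal F$ then satisfies (20) at $s_0$, and $|\Pi u_f(s_0)|_{s_0}\ge c\|f\|$. By (21), $f\mapsto\Pi u_f(R)$ is a bijection from $\mathcal F$ onto the range of $\Pi$.

**Step 4: conclusion.** Fix $0\ne f\in\mathcal F$. For each large $R$ choose $g\in\mathcal F$ with $\|g\|=1$ such that $\Pi u_g(R)$ is a positive multiple of
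$$\Pi\sum_j|\kappa_j(R)|^{-1}\,\overline{\kappa_j(R)u_{f,j}(R)}\,\phi_j .$$
The modes of $\Pi$ then contribute exactly $|\Pi u_f(R)|_R|\Pi u_g(R)|_R$ to the sum in (19). By (20), the other modes contribute at most a quarter of this in modulus. By (21),
$$\|e_f\|_{L^2(M_r)}\ge|\langle e_f,g\rangle|\ge e^{-(2\beta_0+o(1))\Lambda(R)}.$$
Part (b), with $\beta\uparrow\beta_0$, gives the matching upper bound. ∎
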